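\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eo}{{\mathfrak o}}
\newcommand{\ec}{{\mathfrak c}}
\newcommand{\eB}{{\mathfrak B}}
\newcommand{\eX}{{\mathfrak X}}
\newcommand{\Ah}{{\mathcal A}}
\newcommand{\Ch}{{\mathcal C}}
\newcommand{\Eh}{{\mathcal E}}
\newcommand{\Fh}{{\mathcal F}}
\newcommand{\Gh}{{\mathcal G}}
\newcommand{\Lh}{{\mathcal L}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\Ph}{{\mathcal P}}
\newcommand{\Th}{{\mathcal T}}
\newcommand{\Vh}{{\mathcal V}}
\newcommand{\Yh}{{\mathcal Y}}
\newcommand{\Zh}{{\mathcal Z}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\ab}{{\mathrm{ab}}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
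\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spf}{Spf}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\mbox{}\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{On the structure of the Tannaka dual groups of vector bundles on $p$-adic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{DW2} Deninger and Werner showed that the degree zero bundles with potentially strongly semistable reduction on a $p$-adic curve $X$ form a neutral Tannakian category $\eB^{ps}$. They identified the group of components of its dual $G^{ps}$ with the \'etale fundamental group $\Pi$ of $X$, and did the same for the dual $G^{ss}$ of the category of all semistable bundles of degree zero. The identity components remained largely unknown. For example, they asked for the intersection of the connected center with the commutator subgroup in the reductive quotient.

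Our first main result, Theorem \ref{main}, determines both group schemes completely. If $X$ has genus $g\ge 2$, then
\[
G^{ps}\cong G^{ss}\cong \bU\rtimes\Big(\big(\bT\times\prod S\big)^{\ec}\rtimes\Pi\Big)\;.
\]
Here $\ec$ is the cardinality of the continuum, $\bT$ is an explicit pro-torus, $S$ runs over the simply connected semisimple groups with an action of $\Pi$, and $\bU$ is an explicit free pro-unipotent group. In particular, the intersection just mentioned is trivial, the projection onto $\Pi$ has a section, and the tensor category $\eB^{ps}$ depends only on the genus. Corollary \ref{inverse} lists all linear algebraic groups which are Tannaka groups of bundles in $\eB^{ps}$.

The second main result, Theorem \ref{second}, computes the group of components for the category $\eB^s$, in whose definition the word ``potentially'' is omitted. Here the answer depends on the arithmetic of $X$. It follows that $\eB^s\neq\eB^{ps}$ for every curve of genus $g\ge2$. Among curves with good reduction, the tensor category $\eB^s$ determines the special fibre up to finitely many possibilities.

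Section \ref{sec:2} contains the group theory behind the splitting, and section \ref{sec:3} the $p$-adic arguments.

The closest earlier results known to us are those of Kasprowitz \cite{Ka} on the Tannaka groups of individual bundles, of Bass, Lubotzky, Magid and Mozes \cite{BLMM} on pro-algebraic completions of discrete groups, and of Gasbarri \cite{Ga}, Mehta and Subramanian \cite{MS} and Hai and dos Santos \cite{HS} on finite torsors in mixed characteristic. We indicate the connections below. Our isomorphism $G^{ss}\cong G^{ps}$ is not canonical. Whether the natural surjection $G^{ss}\to G^{ps}$ is injective is a question going back to Faltings \cite{Fa} and to Deninger and Werner, see \cite{Xu2} and \cite{XZ}. We neither address it nor assume an answer.

\section{Extensions of the fundamental group}
\label{sec:2}

Let $X$ be a connected smooth projective curve of genus $g$ over $\overline{\Q}_p$, let $x\in X(\C_p)$ and put $\Pi=\pi_1(X,x)$. We fix an isomorphism of abstract fields $\C_p\cong\C$. It turns $X(\C_p)$ into a compact Riemann surface, whose fundamental group $\Gamma$ has profinite completion $\Pi$.

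Unless stated otherwise, group schemes are affine over $\C_p$, and those of finite type are called algebraic groups. Reductive groups may be disconnected, and surjective means faithfully flat. We regard profinite groups as pro-constant group schemes. Thus a homomorphism from $\Pi$ to an algebraic group has open kernel and finite image. The diagonalizable group with character group $M$ is denoted by $D(M)$.

In this section we assume that $g\ge1$. Let $\Gh$ be an extension of $\Pi$ by a connected algebraic group $A$. Choosing an algebraic quotient $H$ of $\Gh$ into which $A$ embeds, we get
\begin{equation}\label{eq:1}
\Gh=H\times_{\pi_0(H)}\Pi\quad\mbox{with}\quad H^0=A\;.
\end{equation}
A splitting of $\Gh$ is therefore the same as a lift of $\Pi\to\pi_0(H)$ to $H$. Since $\Pi$ has cohomological dimension two, such a lift need not exist. We will see that it does exist if $A$ is semisimple.

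\begin{lemma}\label{torus}
An extension of $\Pi$ by a torus $A$ splits if $\Pi$ fixes no non-trivial character of $A$.
\end{lemma}

\begin{proof}
By (\ref{eq:1}) the obstruction lies in $H^2(\Pi,A(\C_p))$, where the coefficients are discrete. As $A(\C_p)$ is uniquely divisible modulo torsion, we may replace it by its torsion subgroup $X_*(A)\otimes\Q/\Z$. By Poincar\'e duality, $H^2(\Pi,M)$ is isomorphic to the group of coinvariants $M_\Pi$ for every discrete torsion module $M$. Our hypothesis implies that $X_*(A)_\Pi$ is finite. Hence $X_*(A)_\Pi\otimes\Q/\Z=0$.
\end{proof}

The use of a Coxeter element in the next proof is borrowed from Got\^o's theorem on commutators in compact groups \cite{Go}.

\begin{lemma}\label{weyl}
Let $\Phi$ be a reduced root system spanning the $\Q$-vector space $V$, with Weyl group $W$. Every homomorphism $\Pi\to\Aut(\Phi)/W$ lifts to a homomorphism $\tau:\Pi\to\Aut(\Phi)$ with $V^{\tau(\Pi)}=0$.
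\end{lemma}

\begin{proof}
Fix a basis of $\Phi$, and let $\tau_0$ be the unique lift preserving it. Assume first that $\Phi$ is irreducible.

Suppose that $-1\in W$. The image of $\tau_0$ embeds into the symmetric group on three letters, so at most one non-trivial character $\Pi\to\{\pm1\}$ factors through it. But $\Pi$ has $2^{2g}-1\ge3$ such characters. Choose one, say $\varepsilon$, which is non-trivial on $\ker\tau_0$. Then $\tau=\varepsilon\tau_0$ is a lift whose image contains $-1$.

If $-1\notin W$, then $\Phi$ is of type $A_n$ with $n\ge2$, $D_n$ with $n$ odd, or $E_6$. In these cases $\Aut(\Phi)=W\times\{\pm1\}$. If $\tau_0$ is non-trivial, we take the lift with image $\{\pm1\}$. If $\tau_0$ is trivial, we map $\Pi$ onto the cyclic group generated by a Coxeter element. Such an element has no eigenvalue $1$.

In the general case we may assume that $\Pi$ permutes the irreducible components transitively. Let $\Phi_1\subset V_1$ be one of them and $\Pi_1$ its stabilizer. Since $\Pi_1$ is the fundamental group of a curve of positive genus, we obtain a lift $\tau_1:\Pi_1\to\Aut(\Phi_1)$ without invariants. Choose representatives $\gamma_i$ of $\Pi/\Pi_1$, and identify the induced representation $\bigoplus_i\gamma_i\otimes V_1$ of $\tau_1$ with $V$ by $\gamma_i\otimes v\mapsto\tau_0(\gamma_i)v$. This defines an action $\tau$ on $V$ without invariants. If $\gamma\gamma_i=\gamma_ju$ with $u\in\Pi_1$, then $\tau(\gamma)$ and $\tau_0(\gamma)$ send $\tau_0(\gamma_i)v$ to $\tau_0(\gamma_j)\tau_1(u)v$ and $\tau_0(\gamma_j)\tau_0(u)v$ respectively. Hence they differ by an element of $W$.
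\end{proof}

\begin{prop}\label{splitss}
Every extension of $\Pi$ by a connected semisimple algebraic group splits.
\end{prop}

\begin{proof}
Write the extension as in (\ref{eq:1}). Let $A$ now denote a maximal torus of $H^0$, with root system $\Phi$ and normalizer $N$ in $H$. By the conjugacy of maximal tori, $N/A$ is an extension of $\pi_0(H)$ by $W$. Hence
\[
N/A=\Aut(\Phi)\times_{\Aut(\Phi)/W}\pi_0(H)\;.
\]
By Lemma \ref{weyl} we can lift $\Pi\to\pi_0(H)$ to $N/A$ in such a way that no non-trivial character of $A$ is fixed. By Lemma \ref{torus} this homomorphism lifts further to $N\subset H$.
\end{proof}

For pro-tori we use a different argument.

\begin{prop}\label{splitt}
Let $V$ be a $\Q$-vector space and $\Gh$ an extension of $\Pi$ by $D(V)$. If $\Gamma\to\Pi$ lifts to a homomorphism of abstract groups $s:\Gamma\to\Gh(\C_p)$, then the extension splits.
\end{prop}

\begin{proof}
The discrete $\Pi$-module $V$ is a direct sum of finite dimensional submodules $V_j$, and $\Gh$ is the fibre product over $\Pi$ of the groups $\Gh/D(V/V_j)$. So we may assume that $V$ has finite dimension. Choose a $\Pi$-stable lattice $L\subset V$ and apply (\ref{eq:1}) to $\Gh/D(V/L)$. This gives an algebraic quotient $\Gh\to H$ with profinite kernel and $H^0=D(L)$.

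Write $\C_p^*=\mu_\infty\times Q$ with $Q$ uniquely divisible. The normal subgroup $M=\Hom(V,Q)$ of $\Gh(\C_p)$ maps isomorphically onto $\Hom(L,Q)\subset H(\C_p)$. The quotient $H(\C_p)/M$ has an abelian torsion subgroup of finite index. Therefore the finitely generated group $s(\Gamma)$ has finite image $F$ in it. Since $H^2(F,M)=0$, the group $F$ lifts to $H(\C_p)$. After multiplying $s$ by a $1$-cocycle $\Gamma\to M$, we may thus assume that $s(\Gamma)$ has finite image in $H$.

Every algebraic quotient of $\Gh$ lying over $H$ is finite over $H$, so $s(\Gamma)$ has finite image there as well. Hence $s$ extends to a homomorphism $\Pi\to\Gh$. It is a section because $\Gamma$ is dense in $\Pi$.
\end{proof}

\section{Bundles with strongly semistable reduction}
\label{sec:3}

We begin with the definitions and results of Deninger and Werner that will be used. Let $\eo$ be the ring of integers of $\C_p$ and $k=\overline{\mathbb F}_p$ its residue field. A model of $X$ is a proper, flat and finitely presented $\overline{\Z}_p$-scheme $\eX$ with generic fibre $X$. It is semistable if $\eX_k$ is reduced with only ordinary double points. In that case $H^0(\eX_\eo,\Oh/p^n)=\eo/p^n$. Any two models are dominated by a semistable one, see \cite{DW1}, Corollary 3.

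For brevity, we call a vector bundle $\Eh$ on $\eX_\eo$ \emph{admissible} if, on the normalization of each component of $\eX_k$, the bundle $\Eh_k$ and all its Frobenius pullbacks are semistable of degree zero. Let $\eB^s$ be the category of those bundles on $X_{\C_p}$ which are generic fibres of admissible bundles on some model. As in \cite{DW2}, the category $\eB^{ps}$ consists of the bundles whose pullback under some finite morphism $Y\to X$ of connected smooth projective curves lies in $\eB^s_Y$. Finally, $\Th^{ss}$ is the category of semistable bundles of degree zero on $X_{\C_p}$. The following is known.

\begin{itemize}
\item[(A)] We have $\eB^s\subset\eB^{ps}\subset\Th^{ss}$. These categories are stable under pullbacks, tensor products, duals, extensions and subquotients in $\Th^{ss}$. All line bundles of degree zero lie in $\eB^{ps}$. See \cite{DW1} and \cite{DW2}, section 3.
\item[(B)] Let $\Eh$ be admissible on $\eX_\eo$ and let $n\ge1$. Then there are a semistable model $\Yh$ of a curve $Y$ and a morphism $\pi:\Yh\to\eX$ with finite generic fibre such that $\pi^*\Eh$ is trivial modulo $p^n$. See \cite{DW1}, Corollary 3 and Theorem 17.
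\end{itemize}

We also use rigid GAGA and Grothendieck's existence theorem over $\eo$. The latter says that vector bundles on $\eX_\eo$ and on its $p$-adic completion are equivalent, see \cite{Ab}, 2.13. This completion can be covered by two affine opens $\Spf A_1$ and $\Spf A_2$, with intersection $\Spf A_{12}$. We obtain:

\begin{itemize}
\item[(C)] Gluing the trivial bundles on the affinoids $\Sp A_1[1/p]$ and $\Sp A_2[1/p]$ by a matrix in $1+pM_r(A_{12})$ gives a bundle in $\eB^s$.
\end{itemize}

Indeed, this bundle has an extension to $\eX_\eo$ which is trivial modulo $p$. A first consequence is an elementary openness property.

\begin{lemma}\label{open}
Let $B$ be a smooth variety over $\C_p$, let $\Vh$ be a vector bundle on $X_{\C_p}\times B$ and let $b_0\in B(\C_p)$. If $\Vh_{b_0}$ is trivial (respectively trivial on a finite \'etale covering), then $\Vh_b$ lies in $\eB^s$ (respectively $\eB^{ps}$) for all $b$ in a $p$-adic neighbourhood of $b_0$.
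\end{lemma}

\begin{proof}
It is enough to treat the first case. Choose a polydisc around $b_0$ with coordinates $t=(t_j)$. For $i=1,2$, lift a fixed global basis of $\Vh_{b_0}$ to sections of $\Vh$ over $\Sp A_i\langle t\rangle[1/p]$. The locus where these fail to be a basis does not meet $t=0$. Its ideal therefore contains an element $1+\sum t_jf_j$, which becomes a unit on a smaller polydisc. There we obtain two bases, related by a matrix of the form $1+\sum t_ju_j$. For all sufficiently small values of $t$ this matrix lies in $1+pM_r(A_{12})$, and (C) applies.
\end{proof}

The next result will allow us to pass to simply connected covering groups without leaving $\eB^{ps}$.

\begin{prop}\label{end}
A vector bundle $E$ of degree zero lies in $\eB^{ps}$ if $\uEnd(E)$ does.
\end{prop}

\begin{proof}
After replacing $X$ by a finite covering, $\uEnd(E)$ is the generic fibre of an admissible bundle $\Ah$. We will modify $\Ah$ on a further covering so that it becomes a bundle of matrix algebras.

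Identify $\End(E_x)$ with $M_r(\C_p)$ and let $\Lambda=\Ah_x$. Let $m$ be the multiplication and $e$ the unit section of $\uEnd(E)$. Choose an integer $c\ge0$ such that $p^cm$ and $p^ce$ extend to $\Ah$, and such that $p^c\Lambda\subset M_r(\eo)\subset p^{-c}\Lambda$. Apply (B) with $n=4c+1$. We get $\pi:\Yh\to\eX$, with generic fibre $\alpha:Y\to X$, and an isomorphism $\Lambda\otimes\Oh/p^n\to\pi^*\Ah/p^n$. We normalize it to be the identity at a point above $x$. With $A_1,A_2,A_{12}$ now referring to $\Yh$, lift it to isomorphisms
\[
\varphi_i:\Lambda\otimes A_i\longrightarrow\Gamma(\Spf A_i,\pi^*\Ah)\;.
\]
Via $\varphi_i$ we obtain a multiplication $m_i$ with unit $e_i$ on $\Lambda\otimes A_i[1/p]=M_r(A_i[1/p])$. Global functions modulo $p^n$ on $\Yh_\eo$ are constant. Hence, with respect to the lattice $\Lambda$,
\[
p^cm_i\equiv p^cm_x\;,\qquad p^ce_i\equiv p^ce_x\;,\qquad\varphi_2^{-1}\varphi_1\equiv1\qquad\mbox{modulo }p^n\;.
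\]
Passing from $\Lambda$ to $M_r(\eo)$ costs at most a factor $p^{3c}$. It follows that $(m_i,e_i)$ is an algebra structure on $M_r(A_i)$ which agrees with the usual one modulo $p$. Similarly, $\varphi_2^{-1}\varphi_1$ is a linear automorphism of $M_r(A_{12})$ congruent to $1$ modulo $p$.

In a $p$-adically complete ring, a system of matrix units modulo $p$ lifts to a system of matrix units. In our case the lifts form an $A_i$-basis by Nakayama's lemma. After composing $\varphi_i$ with a linear automorphism of $M_r(A_i)$ congruent to $1$ modulo $p$, we may therefore assume that $m_i$ is the usual multiplication. Then $\theta=\varphi_2^{-1}\varphi_1$ is an algebra automorphism congruent to $1$ modulo $p$. If $e_{ab}$ are the standard matrix units, the element
\[
u=\sum_a\theta(e_{a1})e_{1a}\in1+pM_r(A_{12})
\]
satisfies $\theta(z)u=uz$ for all $z$. By (C) it defines a bundle $E'$ in $\eB^s_Y$, and $\uEnd(E')\cong\uEnd(\alpha^*E)$ as bundles of algebras. By the Skolem--Noether theorem, $\alpha^*E\cong E'\otimes L$ for a line bundle $L$, which must have degree zero. Now (A) shows that $\alpha^*E$ lies in $\eB^{ps}_Y$, and hence $E$ lies in $\eB^{ps}$.
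\end{proof}

For the study of $\eB^s$ it is convenient to work on a fixed model.

\begin{lemma}\label{model}
Let $\eX$ be a semistable model of $X$.\\
{\bf a}\quad Every bundle in $\eB^s$ extends to an admissible bundle on $\eX_\eo$.\\
{\bf b}\quad An admissible bundle $\Eh$ on $\eX_\eo$ with trivial generic fibre is trivial.
\end{lemma}

\begin{proof}
{\bf a}\quad The given bundle extends to an admissible bundle $\Eh'$ on $\eX'_\eo$, where $\phi:\eX'\to\eX$ is a morphism of semistable models. Such a morphism contracts trees of projective lines. It satisfies $\phi_*\Oh=\Oh$ and $R^1\phi_*\Oh=0$, also modulo $p^\epsilon$ for every rational $\epsilon>0$. The bundle $\Eh'_k$ is trivial on the trees, so it is the pullback of a bundle on $\eX_k$. Hence $\eX_k$ is covered by affine opens $U$ such that $\Eh'_k$ is trivial on $\phi^{-1}(U)$.

By finite presentation, such a trivialization lifts modulo $p^\epsilon$ for some $\epsilon>0$. Since $H^1(\phi^{-1}(U),\Oh/p^\epsilon)=0$, it then lifts successively modulo all $p^{n\epsilon}$. The resulting transition matrices come from the completion of $\eX_\eo$, because $\phi_*\Oh=\Oh$. By the existence theorem, $\Eh'=\phi^*\Eh$ for a bundle $\Eh$ on $\eX_\eo$. It is admissible, since the normalized components of $\eX_k$ occur among those of $\eX'_k$.

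{\bf b}\quad The module $\Lambda=H^0(\eX_\eo,\Eh)$ is finitely generated and torsion free, hence free, and it has the same rank as $\Eh$. A section which vanishes on $\eX_k$ is divisible by some $p^\epsilon$. Thus $\Lambda\otimes k$ injects into $H^0(\eX_k,\Eh_k)$. On each normalized component, a section of $\Eh_k$ vanishes either everywhere or nowhere, by semistability. As $\eX_k$ is reduced and connected, a non-zero section of $\Eh_k$ vanishes nowhere. Therefore $\Lambda\otimes\Oh\to\Eh$ is an isomorphism along $\eX_k$, and by properness everywhere.
\end{proof}

\section{The Tannaka duals of $\eB^{ps}$ and $\Th^{ss}$}
\label{sec:4}

Let $\Ch$ be one of the categories $\eB^s$, $\eB^{ps}$ and $\Th^{ss}$. By (A) it is neutral Tannakian with the fibre functor $E\mapsto E_x$, and the duals are related by surjections $G^{ss}\to G^{ps}\to G^s$. We write $G$ for the dual of $\Ch$ and $R=G_\red$ for the quotient which corresponds to the polystable bundles.

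Let $H$ be an algebraic group. By Nori's description of torsors \cite{No}, a homomorphism $G\to H$ is the same as an $H$-torsor $P$ on $X_{\C_p}$, with a point above $x$, such that all associated bundles $P(V)$ lie in $\Ch$. For reductive $H$ it suffices to check this for one faithful representation $V$, since every irreducible representation is a direct summand of some $V^{\otimes a}\otimes V^{*\otimes b}$.

From now on let $g\ge2$. For $\Ch=\eB^{ps}$ and $\Ch=\Th^{ss}$, Theorem 16 of \cite{DW2} and the discussion following it give
\begin{equation}\label{eq:2}
\pi_0(R)=\Pi\;,\qquad R^0=\varprojlim_{X'}R_{X'}\;,\qquad X^*(R^0)=\varinjlim_{X'}\Pic^0_{X'}(\C_p)\;,
\end{equation}
where $X'$ runs over the pointed \'etale Galois coverings of $X$. The last group is a $\Q$-vector space.

The product decomposition in the next proposition is the analogue of a result of \cite{BLMM} on pro-algebraic completions of finitely generated groups. As there, the idea is to remove a lifting obstruction on a subgroup of finite index. The additional ingredient for $\eB^{ps}$ is Proposition \ref{end}.

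\begin{prop}\label{conn}
For $\Ch=\eB^{ps}$ and $\Ch=\Th^{ss}$ we have $R^0=T\times\prod_{i\in I}S_i$, where $T$ is the identity component of the center and the $S_i$ are simply connected almost simple algebraic groups. Every irreducible discrete $\Q[\Pi]$-module occurs in $X^*(T)$ with multiplicity $\ec$.
\end{prop}

\begin{proof}
Write $R^0$ as the limit of its algebraic quotients. The limit of the universal coverings of their commutator subgroups is a product $\prod_IS_i$ of simply connected almost simple groups. It comes with a homomorphism $j:\prod_IS_i\to R^0$ whose image is $(R^0,R^0)$. There are also surjections $q_i:R^0\to S_i^{\ad}$ such that $q_ij$ is the natural projection.

We claim that $q_i$ lifts to $S_i$. By (\ref{eq:2}) it extends to some $R_{X'}$, and hence defines an $S_i^{\ad}$-torsor $P$ on $X'_{\C_p}$. The obstruction to lifting $P$ to an $S_i$-torsor lies in the \'etale cohomology group $H^2(X'_{\C_p},Z)\cong Z$, where $Z$ is the center of $S_i$. Pullback to a connected covering of degree $d$ multiplies it by $d$. After enlarging $X'$ we therefore have a lift $\tilde P$.

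For an irreducible representation $V$ of $S_i$, the bundle $E=\tilde P(V)$ has trivial determinant, and $\uEnd(E)=P(\End V)$ lies in $\Ch_{X'}$. It follows that $E$ lies in $\Ch_{X'}$. For $\eB^{ps}$ this is Proposition \ref{end}. For $\Th^{ss}$, a destabilizing subbundle $E'\subset E$ would give the destabilizing subbundle $E'\otimes E^*$ of $\uEnd(E)$. Thus $\tilde P$ defines a lift $G_{X'}\to S_i$. It is surjective and hence factors through $R_{X'}$. Its restriction $\tilde q_i$ to $R^0$ proves the claim.

Since $\prod_IS_i$ is connected and $Z$ is finite, $\tilde q_ij$ is the projection onto $S_i$. So $(\tilde q_i)_i$ is a retraction of $j$, and $R^0$ is the product of $\prod_IS_i$ with the kernel $T\cong(R^0)^{\ab}$ of this retraction.

By (\ref{eq:2}) and the identification $\C_p\cong\C$, the module $X^*(T)$ is the union of the countably many submodules
\[
\Pic^0_{X'}(\C)\otimes\Q\cong H^1(X'(\C),\Q)\otimes_\Q{\mathbb R}/\Q\;.
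\]
Every irreducible module $M$ occurs in some $H^1(X'(\C),\Q)$, because $\dim H^1(\Gamma,M^*)\ge(2g-2)\dim M>0$. This gives the multiplicity $\ec$.
\end{proof}

In particular, the profinite group $T\cap(R^0,R^0)$, which is called $H$ in the question at the end of \cite{DW2}, is trivial for both categories.

To find the factors $S_i$ we deform torsors with finite monodromy. The dimension count is of the kind familiar from Ramanathan's work on stable principal bundles \cite{Ra}. For the monodromy of principal bundles on curves see also \cite{BPS}.

\begin{prop}\label{exist}
Let $H$ be a reductive group and $\sigma:\Pi\to H$ a homomorphism such that the induced map $\bar\sigma:\Pi\to\pi_0(H)$ is surjective.\\
{\bf a}\quad There is a surjection $G^{ps}\to H$ inducing $\bar\sigma$. If $H$ is connected, there is even a surjection $G^s\to H$.\\
{\bf b}\quad If $H^0$ is semisimple and non-trivial, the adjoint bundles of the surjections $G^{ps}\to H$ inducing $\bar\sigma$ form at least $\ec$ isomorphism classes of Lie algebra bundles.
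\end{prop}

\begin{proof}
We may assume that $\dim H>0$. For any algebraic group $K$, the $K$-torsors on $X_{\C_p}$ form a smooth algebraic stack $\Bun_K$, see for example \cite{Wa}. By deformation theory its dimension at $P$ is $-\chi(\ad P)=(g-1)\dim K-\deg\ad P$. For reductive $K$ the last term vanishes.

Choose a connected affine variety $B$, a smooth morphism $B\to\Bun_H$, and a point $b_0$ which maps to the torsor defined by $\sigma$. Let $P$ be the corresponding torsor on $X_{\C_p}\times B$. Since $X$ is proper and $B$ is connected, the $\pi_0(H)$-torsors $P_b/H^0$ are all isomorphic. Apply Lemma \ref{open} to $P(V)$ for a faithful representation $V$. We obtain a $p$-adic neighbourhood $\Omega$ of $b_0$ such that, for $b\in\Omega$, the torsor $P_b$ comes from a homomorphism $\psi_b:G^{ps}\to H$ inducing $\bar\sigma$. If $H$ is connected we may take $\sigma$ to be trivial, and then $\psi_b$ factors through $G^s$.

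We first note that $\Omega$ is not covered by fewer than $\ec$ proper Zariski closed subsets of $B$. To see this, use \'etale coordinates at $b_0$. The image of $\Omega$ contains a polydisc, and each closed subset maps into a hypersurface. These hypersurfaces are defined over a subfield of cardinality less than $\ec$. Since every disc has cardinality $\ec$, the polydisc contains a point whose coordinates are algebraically independent over that field.

{\bf a}\quad There is a countable set ${\mathcal K}$ of closed subgroups of $H$ of dimension less than $\dim H$, such that every closed subgroup of dimension less than $\dim H$ is conjugate to a subgroup of a member of ${\mathcal K}$. Indeed, a non-reductive subgroup normalizes a proper parabolic subgroup of $H^0$ by the theorem of Borel and Tits \cite{BT}, and the normalizers of these parabolics form finitely many conjugacy classes. A reductive subgroup is, over $\C$, the Zariski closure of a compact group, which can be conjugated into a fixed maximal compact subgroup of $H(\C)$. A compact Lie group has only countably many conjugacy classes of closed subgroups, see \cite{Pa}, 1.7.

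If $\psi_b$ is not surjective, its image has dimension less than $\dim H$, because it meets every component. Then $P_b$ has a reduction to some $K\in{\mathcal K}$ which comes from a homomorphism $G^{ps}\to K$. This reduction lies in the open substack $\Bun_K^0$ where the adjoint bundle has degree zero. The fibre product
\[
B_K=B\times_{\Bun_H}\Bun_K^0
\]
is open in the $B$-scheme of sections of the quasi-projective bundle $P/K$. Hence it is a countable union of schemes of finite type. It is smooth over $\Bun_K^0$ of relative dimension $\dim B-(g-1)\dim H$, so that
\[
\dim B_K\le\dim B-(g-1)(\dim H-\dim K)<\dim B\;.
\]
Thus the points $b\in\Omega$ for which $\psi_b$ is not surjective lie in countably many proper closed subsets of $B$. These do not cover $\Omega$.

{\bf b}\quad Put $A=\Aut(\Lie H)$. The map $H\to A$ is an isomorphism on Lie algebras. Therefore $B\to\Bun_A$ is smooth of relative dimension $\dim B-(g-1)\dim H$. Its fibre over a given $A$-torsor is a scheme of finite type of dimension less than $\dim B$. So the points $b$ for which $\ad P_b$ is isomorphic to a given Lie algebra bundle lie in a proper closed subset. If fewer than $\ec$ classes occurred, these subsets and those from {\bf a} would cover $\Omega$, which is impossible.
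\end{proof}

We turn to the unipotent radical. For a representation $M$ of $R$, possibly of infinite dimension, the dual $M^*$ is a projective limit of finite dimensional representations. Let $\bU(M)$ be the pro-unipotent group whose Lie algebra is the free pro-nilpotent Lie algebra on $M^*$. It carries a natural action of $R$. The following cohomological method is standard for relative completions of discrete groups, see \cite{LM} and \cite{Ha}.

\begin{prop}\label{unip}
For each of the three categories we have
\[
G\cong\bU\big(\Oh(R)^{g-1}\oplus\C_p\big)\rtimes R\;,
\]
where $\Oh(R)$ is the regular and $\C_p$ the trivial representation of $R$.
\end{prop}

\begin{proof}
Since $\Ch$ is stable under extensions, $H^1(G,E_x)=H^1(X_{\C_p},E)$ for $E$ in $\Ch$. Hence $H^1(G,-)$ is right exact on finite dimensional representations, and by passage to the limit on all representations. Embedding a representation into an injective one, we deduce that $H^2(G,-)=0$.

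The kernel $N$ of $G\to R$ is pro-unipotent. As $R$ is pro-reductive, we have $H^i(G,V)=(H^i(N,\C_p)\otimes V)^R$ for every representation $V$ of $R$. Therefore $H^2(N,\C_p)=0$. Moreover, for irreducible $V$ the multiplicity of $V^*$ in $M=H^1(N,\C_p)$ is
\begin{equation}\label{eq:3}
\dim H^1(G,V)=(g-1)\dim V+\dim V^R
\end{equation}
by the Riemann--Roch theorem. Since $V^*$ has multiplicity $\dim V$ in $\Oh(R)$, we get $M\cong\Oh(R)^{g-1}\oplus\C_p$.

By the Levi decomposition for affine group schemes in characteristic zero \cite{HM}, we have $G=N\rtimes R$. A continuous $R$-equivariant section of $\Lie N\to(\Lie N)^{\ab}=M^*$ defines an equivariant homomorphism $\bU(M)\to N$. It is bijective on $H^1$ and injective on $H^2$. A homomorphism of pro-unipotent groups with these two properties is an isomorphism, as one sees by induction along the lower central series.
\end{proof}

Let $\bT$ be the pro-torus whose characters are the locally constant functions $\Pi\to\Q$, with $\Pi$ acting by translation. Let $\Sigma$ be the set of isomorphism classes of pairs $(S,\varphi)$, where $S$ is a simply connected semisimple algebraic group and $\varphi:\Pi\to\Aut(S)$ is a homomorphism with open kernel. Using the diagonal action of $\Pi$, we define
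\[
\bR=\Big(\bT\times\prod_{(S,\varphi)\in\Sigma}S\Big)^{\ec}\rtimes\Pi\;.
\]

\begin{theorem}\label{main}
Let $X$ have genus $g\ge2$. There are isomorphisms
\[
G^{ps}_\red\cong G^{ss}_\red\cong\bR\qquad\mbox{and}\qquad
G^{ps}\cong G^{ss}\cong\bU\big(\Oh(\bR)^{g-1}\oplus\C_p\big)\rtimes\bR
\]
which are compatible with the projections to $\Pi$. In particular, each of these groups is the semidirect product of its identity component and $\Pi$. The $\C_p$-linear tensor categories $\eB^{ps}$ and $\Th^{ss}$ are equivalent, and up to equivalence they depend only on $g$.
\end{theorem}

\begin{proof}
Let $R$ be $G^{ps}_\red$ or $G^{ss}_\red$. By Proposition \ref{unip} it is enough to show that $R\cong\bR$ over $\Pi$.

Conjugation defines an action of $\Pi$ on the set $I$ of Proposition \ref{conn}. Its orbits are finite, since every $S_i$ survives in some algebraic quotient of $R$, and only finitely many survive in a given one. For an orbit $o$ put $S_o=\prod_{i\in o}S_i$, and set
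\[
R_o=R\Big/\Big(T\times\prod_{i\notin o}S_i\Big)\qquad\mbox{and}\qquad R_T=R\Big/\prod_{i\in I}S_i\;.
\]
These are extensions of $\Pi$ by $S_o$ and by $T$. The natural map from $R$ to the fibre product over $\Pi$ of $R_T$ and all $R_o$ is an isomorphism, since it is one on the kernels of the projections to $\Pi$.

By the theorem of Narasimhan and Seshadri \cite{NS}, the tensor category of polystable bundles of degree zero is equivalent to that of unitarizable representations of $\Gamma$, compatibly with the fibre functors. This gives a lift of $\Gamma\to\Pi$ to $G^{ss}_\red(\C_p)$, and hence to $R_T(\C_p)$. By Proposition \ref{splitt} the extension $R_T$ splits. Comparing multiplicities in the character groups, we obtain
\begin{equation}\label{eq:4}
R_T\cong\bT^{\ec}\rtimes\Pi\;.
\end{equation}

Call an extension of $\Pi$ by a non-trivial simply connected semisimple algebraic group \emph{elementary} if $\Pi$ permutes the almost simple factors transitively. All $R_o$ are elementary.

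\medskip
{\bf Claim}\quad Every elementary extension $\Gh$ is isomorphic over $\Pi$ to $R_o$ for exactly $\ec$ orbits $o$.
\medskip

Write $\Gh$ as in (\ref{eq:1}). By Proposition \ref{splitss}, the map $\Pi\to\pi_0(H)$ lifts to $H$, so that Proposition \ref{exist} applies. Every surjection $G^{ps}\to H$ provided by it induces a surjection $\psi:R\to H$, and hence a surjection $R\to\Gh$ over $\Pi$.

The map $\psi$ sends $R^0$ onto $H^0$. It kills $T$ and the product of all but finitely many $S_i$. Each $S_i$ which is not killed maps by an isogeny onto an almost simple factor of $H^0$. This isogeny is an isomorphism because that factor is simply connected. Distinct $S_i$ commute, so they cannot map onto the same factor. Since $\Gh$ is elementary, the surviving indices form a single orbit $o$, and $\psi$ induces an isomorphism $R_o\cong\Gh$.

The adjoint bundle of $\psi$ is the Lie algebra bundle which corresponds to the representation $\Lie S_o$ of $R$. It depends only on $o$. By Proposition \ref{exist}\,{\bf b} we therefore obtain at least $\ec$ orbits in this way. On the other hand, the representations $\Lie S_o$ are pairwise non-isomorphic, and there are only $\ec$ isomorphism classes of vector bundles on $X_{\C_p}$. This proves the claim.

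Thus $R$ is the fibre product over $\Pi$ of the group (\ref{eq:4}) and of $\ec$ copies of every elementary extension. The group $\bR$ has the same description. Namely, every $S\rtimes_\varphi\Pi$ is a finite fibre product of elementary extensions, every elementary extension is of this form by Proposition \ref{splitss}, and $\Sigma$ has cardinality at most $\ec$. Hence $R\cong\bR$. The last assertion follows because the profinite group $\Pi$ depends only on $g$.
\end{proof}

The remaining genera are classical. For $g=0$ both groups are trivial, and for $g=1$ Atiyah's classification gives $G^{ps}=G^{ss}\cong{\mathbb G}_a\times D(\Pic^0_X(\C_p))$.

The Tannaka group $G_E$ of a bundle $E$ is the image of $G$ in $\GL(E_x)$. Kasprowitz \cite{Ka} gave a criterion for its connectedness and studied it for restrictions of certain bundles on projective space. We can now say exactly which groups occur.

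\begin{cor}\label{inverse}
Let $g\ge2$, and let $H$ be an algebraic group with unipotent radical $H_u$ and $L=H/H_u$. Then $H\cong G_E$ for some $E$ in $\eB^{ps}$, or equivalently in $\Th^{ss}$, if and only if the following two conditions hold.\\
{\bf a}\quad There are $a_1,b_1,\ldots,a_g,b_g\in H(\C_p)$ with $\prod_i[a_i,b_i]=1$ which generate a finite subgroup meeting every component of $H$.\\
{\bf b}\quad Every irreducible representation $V$ of $L$ has multiplicity at most $(g-1)\dim V+\dim V^L$ in $H_u^{\ab}$.\\
If $H$ is connected, then {\bf a} is automatic and $E$ can be chosen in $\eB^s$.
\end{cor}

\begin{proof}
The groups $G_E$ are the algebraic quotients of $G$. Given a surjection $G\to H$, its composition with a section $\Pi\to G$ gives {\bf a}. The space $\Hom_L(H_u^{\ab},V)=H^1(H,V)$ injects into $H^1(G,V)$, so {\bf b} follows from (\ref{eq:3}).

Conversely, write $H=H_u\rtimes L$. By {\bf a} and Proposition \ref{exist} there is a surjection $R\to L$, and for connected $H$ this holds for $\eB^s$ as well. Put $M=\Oh(R)^{g-1}\oplus\C_p$. By {\bf b} there is a continuous $R$-equivariant surjection $M^*\to H_u^{\ab}$. Lift it equivariantly to $\Lie H_u$. The induced homomorphism $\bU(M)\to H_u$ is surjective, since it is so modulo commutators. By Proposition \ref{unip} we obtain a surjection $G\to H$.
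\end{proof}

\section{The Tannaka dual of $\eB^s$}
\label{sec:5}

We keep the assumption $g\ge2$ and fix a semistable model $\eX$, for example the stable one. The group $\Pi^s=\pi_0(G^s)$ is a quotient of $\Pi=\pi_0(G^{ss})$. Let $\Pi\to F$ be a finite quotient and $Y\to X$ the corresponding Galois covering. Then $\Pi\to F$ factors through $\Pi^s$ if and only if the bundle associated with $Y$ and a faithful representation of $F$ lies in $\eB^s$.

Over a Dedekind base, Gasbarri \cite{Ga} introduced a fundamental group scheme classifying torsors under finite flat group schemes. For a fixed scheme over a discrete valuation ring, Tannakian descriptions were given in \cite{MS} and \cite{HS}. Part {\bf a} below is the counterpart of these descriptions over $\eo$, and we prove it directly. A result related to part {\bf b} is Deninger's comparison of parallel transport with representations coming from the special fibre \cite{De}.

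\begin{theorem}\label{second}
{\bf a}\quad The map $\Pi\to F$ factors through $\Pi^s$ if and only if the $F$-torsor $Y_{\C_p}\to X_{\C_p}$ extends to a torsor over $\eX_\eo$ under a finite flat $\eo$-group scheme with generic fibre $F$.\\
{\bf b}\quad The specialization map $\Pi\to\pi_1(\eX_k)$ induces an exact sequence
\[
1\longrightarrow O_p(\Pi^s)\longrightarrow\Pi^s\longrightarrow\pi_1(\eX_k)\longrightarrow1\;,
\]
where $O_p(\Pi^s)$ is the largest closed normal pro-$p$ subgroup of $\Pi^s$.
\end{theorem}

\begin{proof}
{\bf a}\quad If $f:\Zh\to\eX_\eo$ is such a torsor, the bundle $f_*\Oh_\Zh$ is trivialized by the finite surjective morphism $f$. Hence it is admissible. Its generic fibre is associated with the regular representation of $F$.

Conversely, assume that the bundle associated with a faithful representation $V$ lies in $\eB^s$. By Lemma \ref{model}\,{\bf a} it extends to an admissible bundle $\Eh$ on $\eX_\eo$. Let $\pi:\Yh\to\eX$ be the minimal semistable model of $Y$ which dominates the normalization of $\eX$ in $Y$, see \cite{Liu}. The action of $F$ extends to $\Yh$. We have $(\pi_*\Oh_\Yh)^F=\Oh_\eX$ because $\eX$ is normal, and this persists under the flat base change to $\eo$. By Lemma \ref{model}\,{\bf b} we have $\pi^*\Eh=\Lambda\otimes\Oh$, where $\Lambda=H^0(\Yh_\eo,\pi^*\Eh)$ is an $F$-stable lattice in $V$. This trivialization is an $F$-equivariant morphism from $\Yh_\eo$ to the frame bundle
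\[
\Ph=\mathrm{Isom}(\Lambda\otimes\Oh_{\eX_\eo},\Eh)\;.
\]

Let $\Fh$ be the schematic closure of $F$ in $\GL(\Lambda)$. Its coordinate ring is a finitely generated subalgebra of $\prod_F\eo$, and hence a finite free $\eo$-module. So $\Fh$ is a finite flat group scheme with generic fibre $F$. It acts freely on $\Ph$. By \cite{SGA3}, Expos\'e V, Th\'eor\`eme 4.1, the quotient $\Ph/\Fh$ exists and is affine over $\eX_\eo$, and $\Ph\to\Ph/\Fh$ is an $\Fh$-torsor. The composition $\Yh_\eo\to\Ph/\Fh$ is $F$-invariant. It therefore factors through a section $\eX_\eo\to\Ph/\Fh$. Pulling back $\Ph$ along this section, we get an $\Fh$-torsor $\Zh$ and an equivariant map $\Yh_\eo\to\Zh$. On the generic fibres this is a map of $F$-torsors, and hence an isomorphism.

{\bf b}\quad Finite \'etale coverings of $\eX_k$ and of $\eX_\eo$ are equivalent, and the specialization map is surjective since $\eX_k$ is reduced. By {\bf a} it factors through $\Pi^s$. Let $\Zh$ be an $\Fh$-torsor as in {\bf a}. The identity component $\Fh^0$ has $p$-power order, and $\Zh/\Fh^0$ is \'etale over $\eX_\eo$. Hence the kernel of the specialization map has its image in the $p$-group $\Fh^0(\C_p)\subset F$. It follows that the kernel of $\Pi^s\to\pi_1(\eX_k)$ is a pro-$p$ group.

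It remains to show that every closed normal pro-$p$ subgroup $Q$ of $\pi_1(\eX_k)$ is trivial. Otherwise there is an open normal subgroup $U$ not containing $Q$. Let $C$ and $C'$ be the \'etale coverings of $\eX_k$ which correspond to $U$ and $QU$, and let $\ell\neq p$ be a prime. The commutator group $[Q,U]$ lies in the pro-$p$ group $Q\cap U$. Therefore $Q$ acts trivially on $H^1(C,\Q_\ell)=\Hom(U,\Q_\ell)$, so that $C$ and $C'$ have the same first Betti number.

For a connected nodal curve, this number is the arithmetic genus plus the sum of the geometric genera of the components. The covering $C\to C'$ is \'etale of degree greater than one, and $C'$ has arithmetic genus at least two. So the first term is strictly larger for $C$ than for $C'$, and the second is at least as large. This is a contradiction.
\end{proof}

\begin{cor}
{\bf a}\quad For every curve of genus $g\ge2$ we have $\Pi^s\not\cong\Pi$. In particular, some bundle trivialized by a finite \'etale covering lies in $\eB^{ps}$ but not in $\eB^s$.\\
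{\bf b}\quad The group scheme $G^s$ determines $\pi_1(\eX_k)$. Among curves of genus $g\ge2$ with good reduction, a given isomorphism class of $G^s$ occurs for only finitely many isomorphism classes of smooth special fibres.
\end{cor}

\begin{proof}
{\bf a}\quad The Betti number argument above also shows that $O_p(\Pi)=1$. An isomorphism $\Pi^s\cong\Pi$ would therefore give $\Pi\cong\pi_1(\eX_k)$. But $\Hom(\Pi,\Z/p)$ has dimension $2g$, whereas $\Hom(\pi_1(\eX_k),\Z/p)$ has dimension at most $\dim H^1(\eX_k,\Oh)=g$ by Artin--Schreier theory.

{\bf b}\quad We have $\pi_1(\eX_k)=\Pi^s/O_p(\Pi^s)$. By Tamagawa's theorem \cite{Ta}, only finitely many isomorphism classes of smooth projective curves of genus $g\ge2$ over $\overline{\mathbb F}_p$ have a given fundamental group.
\end{proof}

We have not determined the identity component of $G^s_\red$. One might expect Theorem \ref{main} to hold for $G^s$ with $\Pi$ replaced by $\Pi^s$, and we conclude by showing that this is false. If it were true, every surjection $G^s\to\mu_p$ would lift to a surjection onto the wreath product
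\[
\Gh=\Big(\prod_{\zeta\in\mu_p}D(\Q)\Big)\rtimes\mu_p\;.
\]
We use the parallel transport of \cite{DW1}. It gives a homomorphism of abstract groups $\rho:\Pi\to G^s(\C_p)$ whose image preserves the lattice $\Eh_x$ of every admissible bundle $\Eh$. The resulting functor from $\eB^s$ to representations of $\Pi$ is fully faithful by \cite{Fa} and \cite{Xu1}, see also \cite{Xu2}.

\begin{prop}
Assume that $\eX$ is smooth and that the Jacobian of $\eX_k$ has positive $p$-rank. Let $\Lh$ be a line bundle of order $p$ on $\eX_\eo$ with non-trivial reduction. Then the corresponding character $\chi:G^s\to\mu_p$ does not lift to a surjection $G^s\to\Gh$.
\end{prop}

\begin{proof}
Suppose that $\psi$ is such a lift. For $a\in\Q$, let $\Gh$ act on $\bigoplus_\zeta\C_p$ as follows: $(t_\zeta)$ acts by the diagonal matrix with entries $t_\zeta(a)$, and $\mu_p$ permutes the summands. Let $E_a$ be the corresponding bundle and $\Eh$ an admissible extension of it to $\eX_\eo$.

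Let $\delta$ be the diagonal matrix with entries $\zeta$. The powers $\delta^i$ for $0\le i<p$ are eigenvectors of $G^s$ for the distinct powers of $\chi$. Suitable multiples $c_i\delta^i$ therefore come from morphisms of the distinct powers of $\Lh$ into $\uEnd(\Eh)$ with non-zero reduction. These powers are pairwise non-isomorphic on $\eX_k$, and $\uEnd(\Eh_k)$ is semistable of degree zero. Hence their direct sum is a subbundle. It follows that the diagonal matrices preserving $\Eh_x$ form the module $\bigoplus_i\eo\,c_i\delta^i$. We have $c_i\in\eo$, because endomorphisms of a lattice have integral eigenvalues. So the diagonal entries of such a matrix are congruent to each other modulo $\lambda=\zeta_0-1$, where $\zeta_0$ generates $\mu_p$.

Now let $\gamma\in\ker(\chi\rho)$ and write $\psi\rho(\gamma)=(t_\zeta)$. Applying the preceding argument for all $a$, we see that $t_\zeta/t_1$ is a homomorphism from $\Q$ to $1+\lambda\eo$. This group has no non-trivial divisible subgroup, so all $t_\zeta$ are equal. Thus $\ker(\chi\rho)$ acts on $(E_1)_x$ by scalars. Since $\Pi/\ker(\chi\rho)$ is cyclic, $\Pi$ acts through an abelian group, and the representation has a non-scalar endomorphism. But $E_1$ is stable, because $\psi$ is surjective. This contradicts full faithfulness.
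\end{proof}

\end{document}
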